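\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.25in]{geometry}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\newcommand{\CFL}{\widehat{\operatorname{CFL}}}
\DeclareMathOperator{\rank}{rank}

\title{Knot Doubling Operators and the Skein Exact Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Levine's formula for the $\tau$ invariant of the knots
$D_{J,s}(K,t)$, which bound plumbings of two knotted, twisted annuli. The proof
combines a count of dimensions in the oriented skein exact triangle with an
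inequality obtained by forgetting each component of a two-component link in
turn. It needs no bordered Floer homology, surgery formula, or computer
calculation, and it reproves Hedden's formula for twisted Whitehead doubles as
a special case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec:intro}

A knot in $S^3$ may bound a locally flat disk in the $4$-ball without bounding
a smooth one; it is then \emph{topologically slice} but not \emph{smoothly
slice}. Whitehead doubling is the classical source of such knots. Every
untwisted double is topologically slice by the work of Freedman \cite{FQ},
whereas Rudolph \cite{Rudolph} found many that are not smoothly slice.

A convenient smooth obstruction is the concordance invariant $\tau$ of
Ozsv\'ath--Szab\'o \cite{OSgenus} and Rasmussen \cite{Rasmussen}, which
satisfies $|\tau(K)| \le g_4(K)$. For the $t$-twisted positive Whitehead
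double $Wh_+(K,t)$, Livingston and Naik \cite{LN} found its value when $|t|$ is
large, and Hedden \cite{Hedden} then proved that
\begin{equation} \label{eq:hedden}
\tau(Wh_+(K,t)) =
\begin{cases} 1 & t < 2\tau(K) \\ 0 & t \ge 2\tau(K). \end{cases}
\end{equation}

Levine \cite{Levine} extended this formula to a family of knots
$D_{J,s}(K,t)$ in which both bands of the genus-$1$ Seifert surface may be
knotted and twisted. His result, which he applied in \cite{LevineBing} to
Whitehead doubles of links, is the subject of this paper.

\begin{theorem}[Levine] \label{thm:main}
For all knots $J,K \subset S^3$ and all integers $s,t$,
\[
\tau(D_{J,s}(K,t)) =
\begin{cases}
1 & s<2\tau(J) \text{ and } t<2\tau(K) \\
-1 & s>2\tau(J) \text{ and } t>2\tau(K) \\
0 & \text{otherwise}.
\end{cases}
\]
\end{theorem}

Here is the precise definition. Let $S(K,t)$ be an oriented annulus with core
$K$ and framing $t$, and let $L(K,t)$ be its oriented boundary. The link
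$L(K,t)$ consists of two oppositely oriented copies of $K$, with linking number
$-t$. Plumb $S(J,s)$ and $S(K,t)$: place them on opposite sides of a
$2$-sphere, so that they share a square in that sphere in which their cores
cross once. The boundary of the resulting genus-$1$ surface is $D_{J,s}(K,t)$.
This agrees with the description by infection in \cite{Levine}, because one
component of the Borromean rings bounds a plumbing of two flat annuli whose
bands are encircled by the other two components.

The plumbing involves choices of orientation. We allow $D_{J,s}(K,t)$ to denote
the result of any of these choices, so that $(J,s)$ and $(K,t)$ play symmetric
roles. If $O$ is the unknot, then $D_{O,-1}(K,t) = Wh_+(K,t)$, and
$D_{O,1}(O,1)$ is the left-handed trefoil.

Levine's proof uses bordered Floer homology. It computes a bimodule from a
Heegaard diagram with $245$ generators and $1{,}013$ relevant domains, with the
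help of a computer, and then follows a long sequence of cancellations through
two tensor products. A second route is now available. Cheng, Hedden, and Sarkar
\cite[Theorem 1.2]{CHS} showed that $\tau$ equals the genus for a Murasugi sum
along minimal surfaces exactly when it does so for both summands, and this
reduces Theorem \ref{thm:main} to \eqref{eq:hedden}. That deduction is brief,
but it rests on the chain-level analysis of the knot filtration in \cite{CHS}
and on Hedden's calculation for Whitehead doubles.

Our proof uses none of these results. Beyond the basic properties of knot Floer
homology, it needs three general theorems: the oriented skein exact triangle,
the rule for forgetting a component of a link, and Ni's theorem that the
\emph{dimension} of the extremal group is multiplicative under Murasugi sum.
They are stated in Section \ref{sec:background}. None of them concerns $\tau$
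of a satellite or of a plumbing, and the number $2\tau(K)$ occurs in none of
them.

There are two steps. In Section \ref{sec:annulus}, we show that a class in the
lowest Alexander grading of $L(K,t)$ can survive to the total homology only if
$t>2\tau(K)$; each of the two components contributes one copy of $\tau(K)$. In
Section \ref{sec:triangle}, we consider the skein triangle relating
\[
D_{J,s}(K,t-1), \qquad D_{J,s}(K,t), \qquad L(J,s).
\]
Counting dimensions shows that, in the lowest grading, the map from the second
term to the third is either zero or surjective, according to a condition on
$(K,t)$ alone. Exchanging the two annuli and taking mirror images then finishes
the proof. Section \ref{sec:other} records two by-products.

The closest antecedent of this argument is Hedden's proof of
\eqref{eq:hedden}. He uses the same triangle, with a Hopf link as its third
term, to pass from large $|t|$ to all $t$, after treating large $|t|$ by means
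of a special Heegaard diagram and a surgery calculation. Li and Ye \cite{LY}
prove the instanton version of \eqref{eq:hedden} using skein relations and
sutured homology, in a setting where $\tau$ is detected by dimensions
\cite{GLW}. What we add is the observation that Ni's product formula separates
the roles of the two bands, and that the inequality of Section
\ref{sec:annulus} then locates the threshold with no calculation for large
$|t|$.

\section{Background on link Floer homology} \label{sec:background}

All links are oriented, lie in $S^3$, and have one or two components.
Coefficients are in $\F=\F_2$, and Maslov gradings are ignored. The mirror
image of $L$ is written $\bar L$.

\subsection{The filtered complex} \label{subsec:complex}

Let $L$ have components $L_i$, and choose an admissible Heegaard diagram with
one pair of basepoints $w_i,z_i$ for each. Counting disks that avoid the $w_i$
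gives a finite-dimensional complex $\CFL(L)$ \cite{OSknot, OSlink}. Each
generator has an Alexander grading $A_i \in \frac12\Z$ for each component, the
sum $A=\sum A_i$ is an integer, and the differential does not increase any
$A_i$. The filtered homotopy type is an invariant of $L$. Let $\FF_m(L)$ be the
subcomplex spanned by the generators with $A \le m$, and set
\[
H(L) = H_*(\CFL(L)), \qquad \HFK(L,m) = H_*(\FF_m(L)/\FF_{m-1}(L)).
\]
The latter groups are the knot Floer homology groups of $L$ defined in
\cite{OSknot}; see \cite[Theorem 1.1]{OSlink}. The space $H(L)$ has dimension
$1$ for a knot and $2$ for a two-component link. For a knot $K$, the invariant
$\tau(K)$ is the least $m$ for which $H_*(\FF_m(K)) \to H(K)$ is nonzero. It
does not depend on the orientation of $K$. We also have the standard symmetries
\cite{OSgenus, OSknot}
\begin{equation} \label{eq:symmetry}
\begin{gathered}
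\tau(\bar K) = -\tau(K), \\
\dim\HFK(\bar L,m) = \dim\HFK(L,m) = \dim\HFK(L,-m).
\end{gathered}
\end{equation}

Suppose that $L$ is either a knot bounding a genus-$1$ surface or one of the
links $L(K,t)$. The adjunction inequality \cite[Theorem 5.1]{OSknot} gives
$\HFK(L,m)=0$ for $|m|>1$. For such $L$, we write
\[
E(L) = H_*(\FF_{-1}(L)) = \HFK(L,-1),
\]
and we let $\iota_L \colon E(L) \to H(L)$ be the map induced by inclusion.
Thus, for a knot $D$ bounding a genus-$1$ surface, $|\tau(D)| \le 1$, and
\begin{equation} \label{eq:tau}
\tau(D) = -1 \iff \iota_D \ne 0.
\end{equation}
The only example whose invariants we need in advance is the left-handed
trefoil, for which $\dim E = 1$ and $\tau=-1$.

\subsection{Forgetting a component}

\begin{theorem}[Ozsv\'ath--Szab\'o {\cite[Proposition 7.1]{OSlink}}]
\label{thm:forget}
Let $L=L_1\cup L_2$ have linking number $\lambda$, and let $i\in\{1,2\}$. The
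complex $\CFL(L)$, filtered by $A_i-\lambda/2$ alone, is filtered homotopy
equivalent to a direct sum of two copies of $\CFL(L_i)$.
\end{theorem}

(The shift is expressed in \cite{OSlink} by a map of relative spin$^c$
structures; for its numerical form, see also \cite[Section 3.7]{MO}.) In
particular, if a generator $x$ is a cycle whose class in $H(L)$ is nonzero,
then
\begin{equation} \label{eq:forget}
A_i(x) \ge \tau(L_i) + \lambda/2 \qquad (i=1,2).
\end{equation}
As a check on the sign, equality holds for the negative Hopf link and its
generator in bigrading $(-\frac12,-\frac12)$.

\subsection{The skein exact triangle}

A \emph{skein triple} $(L_+,L_-,L_0)$ consists of a knot $L_+$ with a chosen
positive crossing, the knot $L_-$ obtained by switching that crossing, and the
two-component link $L_0$ obtained by its oriented resolution.

\begin{theorem}[Ozsv\'ath--Szab\'o {\cite[Theorems 1.1 and 3.1]{OSskein}}; see
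also {\cite[Chapter 9]{OSS}}] \label{thm:skein}
For any skein triple and any $m\in\Z$, there is an exact triangle
\[
H_*(\FF_m(L_+)) \longrightarrow H_*(\FF_m(L_-)) \xrightarrow{\ g_m\ }
H_*(\FF_m(L_0)) \longrightarrow H_*(\FF_m(L_+)).
\]
Its maps commute with those induced by the inclusions
$\FF_m \subset \FF_{m+1}$.
\end{theorem}

The references state this as an exact triangle of Alexander-graded
$\F[U]$-modules, so we explain the translation. Their complex is
$\operatorname{CFL}^-$ with all variables set equal to $U$; it counts disks
that avoid the $z_i$, and the exponent of $U$ is the total multiplicity at the
$w_i$. Its summand in Alexander grading $-m$ has basis
$\{U^{A(x)+m}x \mid A(x) \ge -m\}$. Exchanging the $w_i$ with the $z_i$ reverses
the link and negates $A$. Hence $U^{A(x)+m}x \mapsto x$ identifies this summand
with $\FF_m$ of the reversed link, and identifies multiplication by $U$ with
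the inclusion into $\FF_{m+1}$. The reverse of a skein triple is a skein
triple, so the two statements are equivalent.

\subsection{Plumbing}

Set $d(K,t) = \dim E(L(K,t))$. We use the following case of the product formula
for Murasugi sums.

\begin{theorem}[Ni {\cite[Theorem 4.5]{Ni}}; see also
{\cite[Corollary 8.8]{Juhasz}}] \label{thm:ni}
For all $J,K,s,t$,
\[
\dim E(D_{J,s}(K,t)) = d(J,s)\, d(K,t).
\]
\end{theorem}

The formula is often stated for Seifert surfaces of maximal Euler
characteristic. The only annulus that this excludes is $S(O,0)$. Its boundary
is an unlink, and plumbing it with any annulus gives a compressible surface
bounded by the unknot, so in that case both sides are zero.

\section{A direct estimate for \texorpdfstring{$L(K,t)$}{L(K,t)}}
\label{sec:annulus}

The following lemma is the source of the number $2\tau(K)$. Up to mirroring, it
has the same form as Plamenevskaya's bound on the Thurston--Bennequin number
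\cite{Plamenevskaya}.

\begin{lemma} \label{lem:annulus}
If $\iota_{L(K,t)} \ne 0$, then $t>2\tau(K)$.
\end{lemma}

\begin{proof}
Let $L=L(K,t)$. Cancel, one at a time, the terms of the differential on
$\CFL(L)$ that preserve both $A_1$ and $A_2$. This does not change the filtered
homotopy type, so we may assume that the differential strictly lowers $A$. The
generators then form a basis of $\HFK(L)$, so none has $A<-1$. Consequently
$\FF_{-1}(L)$ is spanned by the generators with $A=-1$, and each of these is a
cycle.

If $\iota_L\ne0$, one of these generators, say $x$, is nonzero in $H(L)$. Both
components of $L$ have $\tau$ equal to $\tau(K)$, and their linking number is
$-t$. Adding the two inequalities \eqref{eq:forget} gives
\[
-1 = A_1(x)+A_2(x) \ge 2\tau(K)-t. \qedhere
\]
\end{proof}

\section{Evaluation of the skein triangle} \label{sec:triangle}

\subsection{Counting dimensions}

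In an exact triangle $V_+ \to V_- \xrightarrow{g} V_0 \to V_+$ of
finite-dimensional vector spaces, the dimension of each term is the sum of the
ranks of the two adjacent maps. Therefore
\begin{equation} \label{eq:rank}
\rank g = \tfrac12 \left( \dim V_0 + \dim V_- - \dim V_+ \right).
\end{equation}
With this in mind, define
\[
r(K,t) = \tfrac12 \bigl( 1 + d(K,t) - d(K,t-1) \bigr).
\]

\begin{lemma} \label{lem:triangle}
The number $r(K,t)$ is always $0$ or $1$. Moreover,
\[
\tau(D_{J,s}(K,t)) = -1 \iff
r(K,t)=1 \text{ and } \iota_{L(J,s)} \ne 0.
\]
\end{lemma}

\begin{proof}
Write $D=D_{J,s}(K,t)$ and $L=L(J,s)$. The knot $D$ is obtained from
$D_{J,s}(K,t-1)$ by inserting a right-handed full twist in the band tied into
$K$. The edges of the band are oppositely oriented, so the two new crossings
are negative. Switching one of them removes the twist. Resolving it cuts the
band, and the two loose ends retract to leave $S(J,s)$. Hence
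$(D_{J,s}(K,t-1),\,D,\,L)$ is a skein triple.

Theorem \ref{thm:skein}, for $m=-1$ and for $m \gg 0$, gives a commutative
square
\begin{equation} \label{eq:square}
\begin{CD}
E(D) @>{g}>> E(L) \\
@V{\iota_D}VV @VV{\iota_L}V \\
H(D) @>{G}>> H(L)
\end{CD}
\end{equation}
in which each row is part of an exact triangle. For the bottom row,
\eqref{eq:rank} gives $\rank G = \frac12(2+1-1)=1$, so $G$ is injective. For
the top row, \eqref{eq:rank} and Theorem \ref{thm:ni} give
\[
\rank g = \tfrac12\, d(J,s) \bigl( 1+d(K,t)-d(K,t-1) \bigr)
= r(K,t) \dim E(L).
\]

Theorem \ref{thm:ni}, applied to the left-handed trefoil, shows that
$d(O,1)=1$. Taking $(J,s)=(O,1)$ therefore exhibits $r(K,t)$ as the rank of a
map to a one-dimensional space, so it is $0$ or $1$. Returning to arbitrary
$(J,s)$, we see that $g$ is zero if $r(K,t)=0$ and surjective if $r(K,t)=1$.

Since $G$ is injective, $\iota_D \ne 0$ if and only if
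$\iota_L \circ g \ne 0$. This holds exactly when $r(K,t)=1$ and
$\iota_L\ne0$. Now apply \eqref{eq:tau}.
\end{proof}

\subsection{Computation of \texorpdfstring{$\tau(D_{J,s}(K,t))$}{tau}}

\begin{lemma} \label{lem:threshold}
For any knot $K$ and any $t\in\Z$, the following are equivalent:
\[
\textup{(a)}\ \ r(K,t)=1; \qquad
\textup{(b)}\ \ \iota_{L(K,t)} \ne 0; \qquad
\textup{(c)}\ \ t>2\tau(K).
\]
\end{lemma}

\begin{proof}
The left-handed trefoil $D_{O,1}(O,1)$ has $\tau=-1$, so Lemma
\ref{lem:triangle} shows that the pair $(O,1)$ satisfies both (a) and (b). Let
$D$ be the boundary of a plumbing of $S(O,1)$ and $S(K,t)$. If we regard $D$ as
$D_{O,1}(K,t)$, Lemma \ref{lem:triangle} says that $\tau(D)=-1$ is equivalent
to (a). If we regard it as $D_{K,t}(O,1)$, the lemma says that $\tau(D)=-1$ is
equivalent to (b). Thus (a) and (b) are equivalent, and by Lemma
\ref{lem:annulus} they imply (c).

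For the converse, the mirror of $L(K,t)$ is $L(\bar K,-t)$, so
$d(\bar K,-t)=d(K,t)$ for every $t$ by \eqref{eq:symmetry}. It follows that
\[
r(\bar K,1-t) = \tfrac12 \bigl( 1+d(K,t-1)-d(K,t) \bigr) = 1-r(K,t).
\]
If (a) fails for $(K,t)$, then it holds for $(\bar K,1-t)$. The implication
already proved gives $1-t > 2\tau(\bar K) = -2\tau(K)$. That is,
$t \le 2\tau(K)$, and (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D=D_{J,s}(K,t)$. By Lemmas \ref{lem:triangle} and \ref{lem:threshold},
$\tau(D)=-1$ if and only if $s>2\tau(J)$ and $t>2\tau(K)$. Applying this to
$\bar D = D_{\bar J,-s}(\bar K,-t)$ shows that $\tau(D)=1$ if and only if
$s<2\tau(J)$ and $t<2\tau(K)$. Since $|\tau(D)|\le1$, we have $\tau(D)=0$ in
all remaining cases.
\end{proof}

\section{Other consequences of the argument} \label{sec:other}

The proof also determines how the extremal group depends on the twisting
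parameters. For Whitehead doubles, the following is contained in
\cite[Theorem 1.2]{Hedden}.

\begin{corollary}
Let $c(K)=d(K,2\tau(K))$. Then
\[
\dim \HFK(D_{J,s}(K,t),\pm1) =
\bigl( c(J)+|s-2\tau(J)| \bigr) \bigl( c(K)+|t-2\tau(K)| \bigr).
\]
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:triangle} and \ref{lem:threshold}, the difference
$d(K,t)-d(K,t-1)$ is $1$ when $t>2\tau(K)$ and $-1$ otherwise. Hence
$d(K,t)=c(K)+|t-2\tau(K)|$. Now use Theorem \ref{thm:ni} and
\eqref{eq:symmetry}.
\end{proof}

One direction of Theorem \ref{thm:main} needs neither Ni's theorem nor the
assumption that the surface is a plumbing.

\begin{proposition}
Let $F$ be any genus-$1$ Seifert surface for a knot $D$, and let
$\gamma\subset F$ be a nonseparating simple closed curve with surface framing
$n$. If $\tau(D)=-1$, then $n>2\tau(\gamma)$. If $\tau(D)=1$, then
$n<2\tau(\gamma)$.
\end{proposition}

\begin{proof}
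The surface $F$ is the union of the annulus $S(\gamma,n)$ and one band. Let
$D'$ be the knot obtained by inserting a left-handed full twist in that band.
Then $(D',D,L(\gamma,n))$ is a skein triple, so we again have the square
\eqref{eq:square}, with $L=L(\gamma,n)$ and with $G$ injective. If
$\tau(D)=-1$, then $\iota_L\ne0$, and Lemma \ref{lem:annulus} applies. The
second assertion is the mirror of the first.
\end{proof}

Some input particular to Floer homology is unavoidable in any proof of Theorem
\ref{thm:main}. Rasmussen's invariant from Khovanov homology, suitably
normalized, shares the formal properties of $\tau$ used in \cite{LN}, but
Hedden and Ording \cite{HO} showed that it violates \eqref{eq:hedden}. Lewark
and Zibrowius \cite{LZ} study the threshold that replaces $2\tau(K)$ in that
theory.

\end{document}
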